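\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title{Volume bounds for small eigenvalues on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a closed manifold collapses with bounded sectional curvature and diameter, the first positive eigenvalue $\lambda_p$ of the Hodge Laplacian on $p$-forms can tend to $0$. After the work of Colbois and Courtois on circle bundles, Jammes asked whether one always has
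\begin{equation*}
\lambda_p(M,g) \geq c \Vol(M,g)^2.
\end{equation*}

We prove this estimate in every degree when $\pi_1(M)$ and $\pi_2(M)$ are finite, with $c$ depending only on the dimension and on the curvature and diameter bounds. We also show that in general the answer is negative, and that neither finiteness assumption can be removed. On $S^2 \times S^5$ one can have $\lambda_3 \simeq \Vol^4$. For every $m \geq 2$ there are an aspherical $5$-manifold and a simply connected $7$-manifold which collapse with an eigenvalue of order $\Vol^{2m}$.

In particular, in dimension $n \geq 5$ there is no lower bound by a power of the volume, or of the injectivity radius, with an exponent depending only on $n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{S:intro}

Let $\mathcal M(n,D)$ be the class of closed connected Riemannian manifolds $(M,g)$ of dimension $n \geq 3$ such that
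\begin{equation*}
|\sec_g| \leq 1, \qquad \diam(M,g) \leq D,
\end{equation*}
and let $\lambda_p(M,g)$ be the first positive eigenvalue of the Hodge Laplacian on $p$-forms. We study how small $\lambda_p$ can be in terms of the volume. This is the quantitative form of the integrability problem $d\eta = \phi$: a small eigenvalue corresponds to an exact form $\phi$ all of whose primitives are large.

For $p=0$ the eigenvalue is bounded away from $0$ on $\mathcal M(n,D)$. Colbois and Courtois \cite{CC90} showed that this fails for forms, and that $\lambda_p \to 0$ forces $\Vol \to 0$. The basic example is the Hopf fibration $\pi : S^3 \to (S^2,h)$ with the Berger metrics
\begin{equation}
\label{E:berger}
g_\epsilon = \pi^* h + \epsilon^2 \theta^2,
\end{equation}
where $\theta$ is the standard connection form, normalized to have integral $1$ on the fibers. The form $d\theta$ is bounded independently of $\epsilon$. Each of its primitives differs from $\theta$ by an exact form, so it has circulation $1$ along loops of length $\epsilon$. Hence $\lambda_1 \leq C \epsilon^2$, while the volume is of order $\epsilon$.

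In \cite{CC00} the same authors consider circle bundles with Euler class $e \neq 0$ and fibers of length about $\epsilon$, collapsing to a fixed base $B$. They prove that $\lambda_1$ is comparable to $\epsilon^2 |e|^2$, and that the same is true of the small eigenvalues in every degree if $b_2(B) = 1$. For principal $T^k$-bundles collapsing to a fixed base, Jammes \cite{Ja16} proved that $\lambda_1 \geq c \Vol^2$, with $c$ depending on the base. He also gave examples where $\lambda_1 \simeq \Vol^2 \simeq \inj^{2k}$, which indicate that the volume is a better parameter than the injectivity radius. These results led him to the following questions, stated in \cite[Section 4]{Ja06}; the first two are repeated as open in \cite[Section 1]{Ja16}.

\begin{problem*}
Consider a collapse with bounded curvature and diameter.
\begin{enumerate}
\item Does the estimate
\begin{equation}
\label{E:square}
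\lambda_p(M,g) \geq c \Vol(M,g)^2
\end{equation}
hold in every degree $p$, at least for principal torus bundles over a fixed base?
\item For which other families of manifolds does \eqref{E:square} hold?
\item Is there a bound $\lambda_p \geq c(n,D) \inj^{an+b}$ on $\mathcal M(n,D)$, with $a,b$ independent of $p$?
\end{enumerate}
\end{problem*}

Our first theorem gives \eqref{E:square} under a purely topological condition. No assumption is made on the limit space, which may be singular.

\begin{theorem}
\label{T:positive}
For every $n,D$ there is $c = c(n,D) > 0$ with the following property. If $(M,g) \in \mathcal M(n,D)$ and $\pi_1(M)$, $\pi_2(M)$ are finite, then
\begin{equation*}
\lambda_p(M,g) \geq c \, |\pi_1(M)|^2 \Vol(M,g)^2, \qquad 0 \leq p \leq n.
\end{equation*}
\end{theorem}

By \eqref{E:berger} the exponent $2$ is optimal. The second theorem shows that both groups have to be finite, and that otherwise the exponent can be arbitrarily large.

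\begin{theorem}
\label{T:negative}
Let $m \geq 2$ be an integer. In each of the following cases there exist a closed manifold $M$ of the stated type, a number $D$ and metrics $g_j$ with $(M,g_j) \in \mathcal M(\dim M,D)$ such that
\begin{equation}
\label{E:rate}
\Vol(M,g_j) \simeq \inj(M,g_j) \to 0, \qquad \lambda_p(M,g_j) \simeq \Vol(M,g_j)^{2m}:
\end{equation}
\begin{enumerate}
\item $M = S^2 \times S^5$, $p = 3$ and $m = 2$;
\item $M$ is aspherical of dimension $5$, $p = 2$ and $m$ is arbitrary;
\item $M$ is simply connected of dimension $7$, $p = 3$ and $m$ is arbitrary.
\end{enumerate}
Moreover $(M,g_j)$ is a principal circle bundle over a Riemannian manifold which does not depend on $j$, the projection is a Riemannian submersion, and the length of the fibers tends to $0$.
\end{theorem}

\begin{corollary}
\label{C:no_power}
Let $n \geq 5$, $2 \leq p \leq n-2$ and $A > 0$. There are a closed $n$-manifold $M$, a number $D$ and metrics $g_j$ with $(M,g_j) \in \mathcal M(n,D)$ such that
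\begin{equation*}
\frac{\lambda_p(M,g_j)}{\Vol(M,g_j)^A} \to 0, \qquad \frac{\lambda_p(M,g_j)}{\inj(M,g_j)^A} \to 0.
\end{equation*}
\end{corollary}

Thus Points (1) and (3) of the Problem have a negative answer, even if the constant is allowed to depend on the manifold. We add a few observations on these statements.

\smallskip

The estimate $\lambda_p \geq c(n,D) \inj^{4n^2+4n-2}$ had been deduced from the work of Chanillo and Treves \cite{CT97}, see \cite[Section 4]{Ja06}. As reported in \cite{Ja16}, Mantuano later found an error in \cite{CT97}, and the general lower bound of \cite{Ma08} is not explicit in the injectivity radius. The examples of \cite{Ja16} show that an exponent of $\inj$ cannot be smaller than $2n-6$. By Corollary \ref{C:no_power}, no function of $n$ is an admissible exponent when $n \geq 5$.

\smallskip

The number of small eigenvalues in a collapse is described by the limit operator of Lott \cite{Lo02}, which does not give their rate. Higher powers of the collapsing parameter are known to occur in adiabatic limits \cite{Fo95}, but these need not have bounded curvature. In Theorem \ref{T:negative} the source of the high powers is arithmetic. The manifold and the base are fixed, the fibration changes with $j$, and the eigenvalue is determined by the condition number of an integer matrix.

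\smallskip

The hypothesis of Theorem \ref{T:positive} is that of the finiteness and stability theorems of Petrunin and Tuschmann \cite{PT99} and Fang and Rong \cite{FR02}, applied to the universal cover. Our proof follows the identification of frame bundles in \cite{PT99}. What we need in addition is a pointwise control of the resulting diffeomorphisms and of their Jacobians. The constant $c(n,D)$ comes from a compactness argument and is not explicit.

\smallskip

By Hodge duality, for $n \leq 4$ the whole positive spectrum is determined by functions and $1$-forms, and the same holds in every dimension for $p \leq 1$ and $p \geq n-1$. Corollary \ref{C:no_power} covers all the remaining pairs $(n,p)$. We do not treat $1$-forms on general manifolds outside the class of Theorem \ref{T:positive}. Note also that in our examples $D$ depends on $m$, so they do not exclude an exponent depending on $D$.

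\subsection{Outline of the proofs and organization of the paper}
\label{Ss:outline}

We work throughout with the norm of the smallest primitive of an exact form (Section \ref{S:setting}). On a circle bundle over $B$ with Euler class $e$, the curvature stays bounded if the fibers have length $1/|e|$. A closed form $b$ on $B$ becomes exact on the total space when $[b] = e \cup a$, and the integral along the fibers of any primitive represents a solution $a$ of this equation. Hence the size of the primitives is governed by the inverse of the map $a \mapsto e \cup a$. Proposition \ref{P:circle} makes this a two-sided estimate which is uniform in $e$.

We then arrange for this map to be given by a unimodular $m \times m$ matrix with entries of size $N$ and inverse of size $N^{m-1}$. The volume is of order $N^{-1}$ and the eigenvalue of order $N^{-2m}$. Section \ref{S:model} does this over a product of projective spaces, and obtains $S^2 \times S^5$. In Section \ref{S:examples} we choose bases on which all the required Euler classes lie in one orbit of the diffeomorphism group, so that the total space is the same for all $N$.

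For Theorem \ref{T:positive} the integrality of the Euler classes is used in the opposite direction. The frame bundle of a collapsed simply connected manifold is a torus bundle over a fixed manifold $Y$. If $\pi_2$ is finite, its Euler classes generate a subgroup of index at most $2$ in $H^2(Y;\Z)$, so in a suitable basis they cannot be large. In Section \ref{S:domination} we deduce that, along a subsequence, the collapsing metrics are bounded above by one fixed metric and have almost constant volume density with respect to it (Proposition \ref{P:domination}). Solving $d\eta = \phi$ for the fixed metric then costs a single factor $\Vol^{-1}$, and this gives the theorem in Section \ref{S:finite}.

\section{Notation}
\label{S:notation}

Manifolds are closed and connected, and forms are smooth. The letters $c,C$ denote positive constants, whose value may change at each occurrence. We write $a \simeq b$ if $ca \leq b \leq Ca$, also when $a,b$ are metrics or measures. Constants may depend on the fixed data of a construction, such as a base manifold or the integer $m$. They never depend on the Euler class $e$ or on the indices $N,i,j$.

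The Riemannian measure is $\vol_g$. The pointwise norm of a form is $|\cdot|_g$, its $L^2$-norm is $\|\cdot\|_g$ or $\|\cdot\|$, and its supremum norm is $\|\cdot\|_\infty$. The norm $|a|$ of a real cohomology class is the $L^2$-norm of its harmonic representative, so that $|[x]| \leq \|x\|$ for every closed form $x$. Cup products are often written by juxtaposition.

We set $T^k = \R^k/\Z^k$. A connection on a principal $T^k$-bundle $\pi : F \to Y$ is an $\R^k$-valued $1$-form $\theta$, and its curvature is the form $\Omega$ on $Y$ such that $d\theta = \pi^*\Omega$. These bundles are classified by their Euler classes $(e^1,\dots,e^k) \in H^2(Y;\Z)^k$. We choose the signs so that the components of $\Omega$ represent $e^1,\dots,e^k$ in real cohomology.

For $m \geq 2$ let $S$ be the $m \times m$ matrix with entries $1$ just below the diagonal and $0$ elsewhere. For integers $N \geq 1$ set
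\begin{equation*}
U_N = I + N S \in SL_m(\Z).
\end{equation*}
Since $U_N^{-1} = \sum_{l=0}^{m-1} (-N)^l S^l$, we have
\begin{equation}
\label{E:UN}
\|U_N\| \simeq N, \qquad \|U_N^{-1}\| \simeq N^{m-1}.
\end{equation}

\section{Setting and preliminary computations}
\label{S:setting}

This section contains the two analytic estimates of the paper. The first compares two metrics on the same manifold, and the second computes the size of primitives on a circle bundle.

\subsection{Primitives of exact forms}
\label{Ss:primitives}

\begin{definition}
\label{D:P}
Let $\dim M = n$ and $0 \leq p \leq n-1$. We denote by $P_p(M,g)$ the least constant $P$ such that every exact $(p+1)$-form $\phi$ has a primitive $\eta$ with
\begin{equation*}
\|\eta\|_g \leq P \|\phi\|_g.
\end{equation*}
We also set $P_{-1} = P_n = 0$.
\end{definition}

By the Hodge decomposition the primitive of least norm is the coexact one. Hence $P_p^{-2}$ is the first eigenvalue on coexact $p$-forms, which is also the first eigenvalue on exact $(p+1)$-forms. Therefore
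\begin{equation}
\label{E:lambda_P}
\lambda_p(M,g)^{-1/2} = \max \big\{ P_{p-1}(M,g), P_p(M,g) \big\}.
\end{equation}
No derivative of the metric appears in Definition \ref{D:P}. This observation is due to Dodziuk \cite{Do82}, and the next lemma is a one-sided variant of his comparison.

\begin{lemma}
\label{L:comparison}
Let $g,g_0$ be metrics on an $n$-manifold $M$. Assume that for some $L \geq 1$ and $v > 0$
\begin{equation*}
g \leq L^2 g_0, \qquad L^{-1} v \vol_{g_0} \leq \vol_g \leq L v \vol_{g_0}.
\end{equation*}
Then $P_p(M,g) \leq L^{n+3} v^{-1} P_p(M,g_0)$ for every $p$.
\end{lemma}

\begin{proof}
At a given point let $s_1^2,\dots,s_n^2$ be the eigenvalues of $g$ with respect to $g_0$. Then $0 < s_l \leq L$ and $s_1 \cdots s_n \geq v/L$, so a product of $p$ of the $s_l$ with distinct indices is at least $v L^{p-n-1}$. Thus for a $p$-form $\eta$ and a $(p+1)$-form $\phi$
\begin{equation*}
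|\eta|_g \leq L^{n-p+1} v^{-1} |\eta|_{g_0}, \qquad |\phi|_{g_0} \leq L^{p+1} |\phi|_g.
\end{equation*}
Integrating,
\begin{equation*}
\|\eta\|_g \leq (Lv)^{1/2} L^{n-p+1} v^{-1} \|\eta\|_{g_0}, \qquad \|\phi\|_{g_0} \leq (L/v)^{1/2} L^{p+1} \|\phi\|_g.
\end{equation*}
For $\phi$ exact, apply these inequalities to its primitive $\eta$ of least $g_0$-norm.
\end{proof}

\subsection{Circle bundles}
\label{Ss:circle}

Fix a Riemannian manifold $(B,h)$. Let $e \in H^2(B;\Z)$ be a class which is not torsion, let $\omega$ be its harmonic representative, and set
\begin{equation*}
\epsilon = \frac{1}{|e|}.
\end{equation*}
Integral classes form a lattice in $H^2(B;\R)$, so $\epsilon \leq C$. Moreover $\epsilon\omega$ lies in the unit sphere of a finite dimensional space of smooth forms, so
\begin{equation}
\label{E:omega}
\|\epsilon \omega\|_\infty + \|\nabla (\epsilon \omega)\|_\infty \leq C.
\end{equation}
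Let $\pi : M_e \to B$ be the principal circle bundle with Euler class $e$. Choose a connection $\theta$ with curvature $\omega$ and define
\begin{equation}
\label{E:ge}
g_e = \pi^* h + \epsilon^2 \theta^2.
\end{equation}
The generator $K$ of the circle action is a Killing field of constant length $\epsilon$.

\begin{lemma}
\label{L:geometry}
The metrics \eqref{E:ge} satisfy
\begin{equation*}
|\sec_{g_e}| \leq C, \qquad \diam(M_e,g_e) \leq C, \qquad \Vol(M_e,g_e) \simeq \inj(M_e,g_e) \simeq \frac{1}{|e|}.
\end{equation*}
\end{lemma}

\begin{proof}
Cover $B$ with finitely many compact sets, each carrying an orthonormal coframe. Adding $\epsilon\theta$ to the pull-back of such a coframe gives an orthonormal coframe of $g_e$. Its structure functions are those of the coframe on $B$ and the components of $\epsilon\omega$. By \eqref{E:omega} they are bounded together with their first derivatives, and the Koszul formula gives the curvature bound.

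The fibers are closed geodesics of length $\epsilon$. Hence $\diam M_e \leq \diam B + \epsilon$, $\Vol M_e = \epsilon \Vol B$ and $\inj \leq \epsilon/2$. Finally, under curvature and diameter bounds every closed geodesic has length at least $c \Vol$ \cite{HK78}, and Klingenberg's lemma gives $\inj \geq c\epsilon$.
\end{proof}

Consider the linear map
\begin{equation*}
L_e : H^{p-1}(B;\R) \to H^{p+1}(B;\R), \qquad L_e a = e \cup a.
\end{equation*}
Let $\tau_p(e)$ be the least constant $\tau \geq 0$ such that every $b$ in the range of $L_e$ can be written as $b = L_e a$ with $|a| \leq \tau |b|$. It is the inverse of the least positive singular value of $L_e$, and it is $0$ if $L_e = 0$. If the norms on the cohomology of $B$ are replaced by other fixed norms, $\tau_p(e)$ changes by a bounded factor.

The reduction to invariant forms used below goes back to \cite{CC00}.

\begin{proposition}
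\label{P:circle}
There is $C = C(B,h)$ such that for all $e$ as above and $0 \leq p \leq \dim B$
\begin{equation*}
|e| \tau_p(e) \leq P_p(M_e,g_e) \leq C \big( 1 + |e| \tau_p(e) \big).
\end{equation*}
\end{proposition}

\begin{proof}
We write $\tau = \tau_p(e)$ and omit $\pi^*$. There are three steps.

{\it Step 1: reduction to invariant forms.}
Let $R_t$ be the flow of $K$ and $\mathsf A \phi = \int_0^1 R_t^* \phi \, dt$. The operator $\mathsf A$ commutes with $d$ and is the orthogonal projection onto invariant forms. If $\phi$ is closed, Cartan's formula gives
\begin{equation*}
\phi - \mathsf A \phi = d\zeta, \qquad \zeta = - \int_0^1 \int_0^t \iota_K R_s^* \phi \, ds \, dt, \qquad \|\zeta\| \leq \epsilon \|\phi\|.
\end{equation*}
Let $P^{\rm inv}$ be defined as $P_p$, using only invariant forms and invariant primitives. It follows that
\begin{equation*}
P^{\rm inv} \leq P_p(M_e,g_e) \leq P^{\rm inv} + \epsilon,
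\end{equation*}
so it suffices to estimate $P^{\rm inv}$. An invariant form can be written uniquely as $\theta \wedge x + y$, with $x,y$ forms on $B$, and
\begin{gather}
\label{E:inv_norm}
\|\theta \wedge x + y\|_{g_e}^2 = \epsilon \big( \epsilon^{-2} \|x\|_h^2 + \|y\|_h^2 \big), \\
\label{E:inv_d}
d(\theta \wedge x + y) = - \theta \wedge dx + (\omega \wedge x + dy).
\end{gather}

{\it Step 2: the lower bound.}
We can assume $\tau > 0$. Choose a harmonic form $b \neq 0$ whose class is in the range of $L_e$, and such that $L_e a = [b]$ implies $|a| \geq \tau \|b\|$. By \eqref{E:inv_d}, $b$ is exact on $M_e$, and each of its invariant primitives $\theta \wedge x + y$ satisfies
\begin{equation*}
dx = 0, \qquad L_e [x] = [b].
\end{equation*}
Hence $\|x\| \geq \tau \|b\|$, and \eqref{E:inv_norm} yields $P^{\rm inv} \geq \tau/\epsilon$.

{\it Step 3: the upper bound.}
Let $\phi = \theta \wedge z + b = d(\theta \wedge x + y)$ be an exact invariant $(p+1)$-form, normalized by $\epsilon^{-2}\|z\|^2 + \|b\|^2 = 1$. Since $z = -dx$ is exact on the fixed manifold $B$, there is $x_0$ such that
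\begin{equation*}
dx_0 = -z, \qquad \|x_0\| \leq C \|z\| \leq C \epsilon.
\end{equation*}
The form
\begin{equation*}
b_0 = b - \omega \wedge x_0 = \omega \wedge (x - x_0) + dy
\end{equation*}
is closed, its class is in the range of $L_e$, and $\|b_0\| \leq C$ by \eqref{E:omega}. Choose a harmonic form $x_1$ with $L_e[x_1] = [b_0]$ and $\|x_1\| \leq C\tau$. Then $b_0 - \omega \wedge x_1$ is exact on $B$, so using \eqref{E:omega} again there is $y_0$ with
\begin{equation*}
dy_0 = b_0 - \omega \wedge x_1, \qquad \|y_0\| \leq C (1 + \tau/\epsilon).
\end{equation*}
By \eqref{E:inv_d}, $\theta \wedge (x_0 + x_1) + y_0$ is a primitive of $\phi$, and
\begin{equation*}
\epsilon^{-1} \|x_0 + x_1\| + \|y_0\| \leq C (1 + \tau/\epsilon).
\end{equation*}
The statement follows from \eqref{E:inv_norm}.
\end{proof}

Integrality of $e$ gives a bound whose exponent depends on the topology of the base.

\begin{corollary}
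\label{C:rank}
If $r = \min\{b_{p-1}(B), b_{p+1}(B)\}$, then $P_p(M_e,g_e) \leq C \Vol(M_e,g_e)^{-r}$.
\end{corollary}

\begin{proof}
In integral bases $L_e$ is an integer matrix with entries bounded by $C|e|$. Let $\rho \leq r$ be its rank. If $\rho = 0$ then $\tau_p(e) = 0$. Otherwise the squared product of its positive singular values is the sum of the squares of its $\rho \times \rho$ minors, and so it is at least $1$. Each singular value is at most $C|e|$, hence $\tau_p(e) \leq C|e|^{\rho-1}$. Since $|e| \geq c$, we conclude by Proposition \ref{P:circle} and Lemma \ref{L:geometry}.
\end{proof}

For coexact $1$-forms $r \leq 1$, which agrees with \eqref{E:square}. All our examples will come from the following criterion.

\begin{corollary}
\label{C:criterion}
Assume that for infinitely many integers $N \geq 1$ there are classes $e_N \in H^2(B;\Z)$ such that the manifolds $M_{e_N}$ are diffeomorphic to a single manifold $M$ and
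\begin{equation}
\label{E:criterion}
|e_N| \simeq N, \qquad \tau_p(e_N) \simeq N^{m-1}, \qquad \tau_{p-1}(e_N) \leq \frac{C}{N}.
\end{equation}
Then $M$ carries a sequence of metrics with all the properties stated in Theorem \ref{T:negative} for these $p$ and $m$.
\end{corollary}

\begin{proof}
Proposition \ref{P:circle} gives $P_p \simeq N^m$ and $P_{p-1} \leq C$ for $g_{e_N}$, so that $\lambda_p \simeq N^{-2m}$ by \eqref{E:lambda_P}. By Lemma \ref{L:geometry}, $\Vol \simeq \inj \simeq N^{-1}$, and the curvature and the diameter are bounded. Multiply all the metrics by one constant in order to have $|\sec| \leq 1$, and pull them back to $M$.
\end{proof}

\section{\texorpdfstring{A model case: $M = S^2 \times S^5$}{A model case}}
\label{S:model}

We begin with a family where everything is explicit. These circle bundles are among those studied by Wang and Ziller \cite{WZ90}, who used the fact that infinitely many of them can have the same total space.

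Let $B = \CP^m \times \CP^{m-1}$, and let $x,y \in H^2(B;\Z)$ be the Euler classes of the two Hopf fibrations, so that
\begin{equation*}
H^*(B;\Z) = \Z[x,y]/(x^{m+1},y^m).
\end{equation*}
Set $e_N = x + Ny$. The groups $H^{2m-2}$ and $H^{2m}$ have the bases $x^{m-1-l}y^l$ and $x^{m-l}y^l$ respectively, $0 \leq l \leq m-1$, and
\begin{equation*}
e_N \, x^{m-1-l} y^l = x^{m-l} y^l + N x^{m-1-l} y^{l+1}.
\end{equation*}
Thus the matrix of $L_{e_N} : H^{2m-2} \to H^{2m}$ is $U_N$. The odd cohomology of $B$ vanishes, so \eqref{E:UN} shows that \eqref{E:criterion} holds with $p = 2m-1$.

\begin{remark}
\label{R:sharp}
Here $P_{2m-1}(M_{e_N},g_{e_N}) \simeq \Vol^{-m}$ and $b_{2m-2}(B) = b_{2m}(B) = m$. Hence the exponent in Corollary \ref{C:rank} cannot be improved.
\end{remark}

\begin{lemma}
\label{L:S2S5}
If $m = 2$ and $N$ is even, then $M_{e_N}$ is diffeomorphic to $S^2 \times S^5$.
\end{lemma}

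\begin{proof}
Write the circle multiplicatively. The bundle $M_{e_N}$ is associated with the principal $T^2$-bundle $S^5 \times S^3 \to B$ by the character $(s,t) \mapsto st^N$. It is therefore the quotient of $S^5 \times S^3$ by the kernel of this character, which acts by
\begin{equation*}
t \cdot (z,w) = (t^{-N} z, t w).
\end{equation*}
The second projection makes this quotient a linear $S^5$-bundle over $S^3/S^1 = S^2$, with clutching loop $t \mapsto t^{\pm N} I \in U(3) \subset SO(6)$. The class of this loop in $\pi_1(SO(6)) = \Z/2$ is $3N$ modulo $2$. For even $N$ the bundle is trivial.
\end{proof}

Together with Corollary \ref{C:criterion}, this proves Point (1) of Theorem \ref{T:negative}.

\section{Construction of the examples with arbitrary exponent}
\label{S:examples}

In the previous section the dimension grows with $m$. We now fix the dimension and let the Betti numbers of the base grow. To keep the total space fixed we use the following fact: if $f : B \to B$ is a diffeomorphism, then $M_{f^*e}$ is the pull-back of $M_e$ by $f$, and so it is diffeomorphic to $M_e$.

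\subsection{Aspherical examples in dimension five}
\label{Ss:five}

Let $\Sigma$ be the oriented surface of genus $m$, and let $u$ be the positive generator of $H^2(\Sigma;\Z)$. Choose a basis $a_1,\dots,a_m,b_1,\dots,b_m$ of $H^1(\Sigma;\Z)$ such that
\begin{equation*}
a_k b_l = \delta_{kl} u, \qquad a_k a_l = b_k b_l = 0.
\end{equation*}
Let $B = \Sigma \times \Sigma$, with any fixed metric. We keep the same letters for the classes pulled back from the first factor, and use primes for the second. For $X \in GL_m(\Z)$ define
\begin{equation*}
e_X = \sum_{k,l} X_{kl} \, a_k a_l' \in H^2(B;\Z).
\end{equation*}

\begin{lemma}
\label{L:five_top}
The manifolds $M_{e_X}$, $X \in GL_m(\Z)$, are aspherical and diffeomorphic to each other.
\end{lemma}

\begin{proof}
The first claim follows from the homotopy sequence of the bundle, since the base and the fiber are aspherical. The automorphism
\begin{equation*}
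a_l \mapsto \sum_k X_{kl} a_k, \qquad b_l \mapsto \sum_k (X^{-1})_{lk} b_k
\end{equation*}
of $H^1(\Sigma;\Z)$ preserves the intersection form, so it is induced by a diffeomorphism $f$ of $\Sigma$ \cite[Theorem 6.4]{FM12}. Then $(f \times \mathrm{id})^* e_I = e_X$.
\end{proof}

\begin{lemma}
\label{L:five_tau}
For $X \in GL_m(\Z)$, with constants independent of $X$,
\begin{equation*}
|e_X| \simeq \|X\|, \qquad \tau_2(e_X) \simeq \|X^{-1}\|, \qquad \tau_1(e_X) \simeq \|X\|^{-1}.
\end{equation*}
\end{lemma}

\begin{proof}
The classes $a_k a_l'$ are linearly independent, which gives the first estimate. The third one follows, since $L_{e_X}$ maps the generator of $H^0$ to $e_X$. On $H^1(B;\R)$ we have
\begin{equation*}
e_X a_k = e_X a_k' = 0, \qquad e_X b_k = - \sum_l X_{kl} \, u a_l', \qquad e_X b_l' = \sum_k X_{kl} \, a_k u'.
\end{equation*}
The classes $u a_l'$ and $a_k u'$ are part of the K\"unneth basis of $H^3(B;\R)$. Hence, after deleting the zero rows and columns, the matrix of $L_{e_X}$ is $(-X^T) \oplus X$. Its least singular value is $\|X^{-1}\|^{-1}$.
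\end{proof}

Taking $X = U_N$, we obtain Point (2) of Theorem \ref{T:negative} from \eqref{E:UN} and Corollary \ref{C:criterion}.

\begin{proof}[Proof of Corollary \ref{C:no_power}]
Choose $m \geq 2$ with $2m > A$, and take the $5$-manifold just constructed. It is orientable, so $\lambda_3 = \lambda_2 \simeq N^{-2m}$ by the Hodge star. Consider its Riemannian product with a fixed flat torus $T^{n-5}$. The curvature and the diameter are still bounded, and $\Vol \simeq \inj \simeq N^{-1}$. The wedge product of an eigenform of degree $2$ or $3$ with a parallel form on the torus is an eigenform with the same eigenvalue. In this way one reaches all degrees $2 \leq p \leq n-2$, and so $\lambda_p \leq C N^{-2m}$.
\end{proof}

\subsection{Simply connected examples in dimension seven}
\label{Ss:seven}

We use the following case of the classification of simply connected $6$-manifolds, see \cite[Theorem 5]{Wa66} and \cite{Zh01}.

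\begin{theorem}[Wall]
\label{T:wall}
Let $H$ be a finitely generated free abelian group and let $\mu : H \times H \times H \to 6\Z$ be a symmetric trilinear form. There is a simply connected spin $6$-manifold $B$ with torsion free homology, $H^3(B;\Z) = 0$ and $p_1(B) = 0$, such that $H^2(B;\Z)$ with its cup product form is $(H,\mu)$. Every automorphism of $(H,\mu)$ is induced by a diffeomorphism of $B$.
\end{theorem}

The factor $6$ ensures Wall's congruences $\mu(x,x,y) \equiv \mu(x,y,y) \bmod 2$ and $p_1(x) \equiv 4\mu(x,x,x) \bmod 24$. The last assertion is the form in which uniqueness is proved in \cite{Wa66}: a basis of $H$ presents $B$ as surgery on a framed link of $3$-spheres in $S^6$, and the isotopy class of the link is determined by the coefficients of $\mu$ and $p_1$ in that basis.

Take
\begin{equation*}
H = \mathrm{Mat}_m(\Z) \oplus \Z^m \oplus \Z^m.
\end{equation*}
Let $\mu$ be the symmetric trilinear form which vanishes when two arguments belong to the same summand, and which satisfies
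\begin{equation*}
\mu \big( (Z,0,0), (0,\xi,0), (0,0,\zeta) \big) = 6 \, \xi^T Z \zeta.
\end{equation*}
Let $B$ be the manifold given by Theorem \ref{T:wall}, with any fixed metric, and set $e_N = (U_N,0,0)$.

\begin{lemma}
\label{L:seven}
The manifolds $M_{e_N}$ are simply connected and diffeomorphic to each other, and \eqref{E:criterion} holds with $p = 3$.
\end{lemma}

\begin{proof}
The automorphism
\begin{equation*}
(Z,\xi,\zeta) \mapsto \big( U_N Z, (U_N^{-1})^T \xi, \zeta \big)
\end{equation*}
preserves $\mu$ and maps $e = (I,0,0)$ to $e_N$. Hence $M_{e_N}$ is diffeomorphic to $M_e$. The boundary map $\pi_2(B) = H_2(B;\Z) \to \pi_1(S^1)$ is, up to sign, the evaluation of $e$. It is onto because $e$ is primitive, so $M_e$ is simply connected.

Identify $H^4(B;\R)$ with the dual of $H^2(B;\R)$ by Poincar\'e duality. Then $L_{e_N} : H^2 \to H^4$ is the bilinear form $\mu(e_N,\cdot,\cdot)$, whose matrix is
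\begin{equation*}
6 \begin{pmatrix} 0 & 0 & 0 \\ 0 & 0 & U_N \\ 0 & U_N^T & 0 \end{pmatrix}.
\end{equation*}
Thus $\tau_3(e_N) \simeq N^{m-1}$ and $|e_N| \simeq N$ by \eqref{E:UN}. Finally $\tau_2(e_N) = 0$, since $H^1(B;\R) = 0$.
\end{proof}

By Corollary \ref{C:criterion}, the proof of Theorem \ref{T:negative} is complete.

\section{Construction of the dominating metric}
\label{S:domination}

In this section $(M_i,g_i) \in \mathcal M(n,D)$ is a sequence of simply connected manifolds with $\Vol(M_i,g_i) \to 0$. We set $G = SO(n)$ and denote by $F_i \to M_i$ the principal $G$-bundle of oriented orthonormal frames. The aim is to compare all the $g_i$ with a single metric when the groups $\pi_2(M_i)$ are finite.

\subsection{The torus bundles}
\label{Ss:CFG}

The starting point is the structure theory of Fukaya \cite{Fu88} and Cheeger, Fukaya and Gromov \cite{CFG92}. For the simply connected case see \cite{PT99}, and also \cite[Theorem 3.5, Propositions 3.6 and 3.12]{Ro02}.

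\begin{theorem}[Cheeger--Fukaya--Gromov]
\label{T:CFG}
After passing to a subsequence, there are an integer $k \geq 1$, a Riemannian manifold $(Y,h)$ with an isometric $G$-action, principal $T^k$-bundles $\pi_i : F_i \to Y$ and metrics $\hat g_i$ on $F_i$ such that:
\begin{enumerate}
\item $\pi_i$ is $G$-equivariant, and the actions of $G$ and $T^k$ commute and preserve $\hat g_i$;
\item the curvature and the diameter of $\hat g_i$, and the second fundamental forms of the fibers of $\pi_i$, are bounded independently of $i$;
\item the quotient metric of $\hat g_i$ on $Y$ is $\simeq h$, the quotient metric on $M_i$ is $\simeq g_i$, and the $G$-orbits in $F_i$ have volume $\simeq 1$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{R:CFG}
In \cite{CFG92} one first smooths $g_i$ (Theorem 1.12), then fibers the frame bundle equivariantly over its limit (Theorem 2.6), and then averages the metric (Sections 3 and 4). In general the fibers are nilmanifolds and the structure group is affine. Here $\pi_1(F_i)$ is a quotient of $\pi_1(G) = \Z/2$, so the fundamental group of the fiber is virtually abelian and the fiber is a torus. Moreover $\pi_1(Y)$ is generated by the orbit of a loop in $G$, along which the monodromy is trivial. This is why the bundle is principal.
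\end{remark}

For $\xi \in \R^k$ let $K_\xi$ be the corresponding Killing field on $F_i$. Fix a point $q_i \in F_i$ and define a scalar product $Q_i$ on $\R^k$ by
\begin{equation*}
|\xi|_{Q_i} = |K_\xi(q_i)|_{\hat g_i}.
\end{equation*}
Let $\theta_i$ be the connection whose horizontal spaces are $\hat g_i$-orthogonal to the fibers, and let $\Omega_i$ be its curvature. Both are $G$-invariant. For an $\R^k$-valued form on $Y$, we write $|\cdot|_{Q_i}$ for the pointwise norm given by $h$ and $Q_i$. The next lemma is of the same kind as the estimates in \cite[Section 3]{Ja16}.

\begin{lemma}
\label{L:connection}
It holds
\begin{equation*}
\hat g_i \simeq \pi_i^* h + |\theta_i|_{Q_i}^2, \qquad |\Omega_i|_{Q_i} \leq C.
\end{equation*}
The constants do not change if the torus action is composed with an automorphism of $T^k$.
\end{lemma}

\begin{proof}
Let $K = K_\xi$ with $\xi \neq 0$. The function $|K|$ is positive and constant on the fibers. If $Z$ is horizontal, the Killing equation and the bound on the second fundamental form give
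\begin{equation*}
\big| Z |K|^2 \big| = 2 |\langle \nabla_K K, Z \rangle| \leq C |K|^2 |Z|.
\end{equation*}
Since the diameter is bounded, $|K| \simeq |\xi|_{Q_i}$ on all of $F_i$. With Point (3) of Theorem \ref{T:CFG}, this is the first estimate.

Along a unit speed geodesic $K$ is a Jacobi field, so $|K''| \leq C |\xi|_{Q_i}$. Taylor's formula on $[0,1]$ in a parallel frame gives
\begin{equation*}
|K'(0)| \leq |K(0)| + |K(1)| + \sup |K''| \leq C |\xi|_{Q_i}.
\end{equation*}
Thus $|\nabla K| \leq C|K|$ everywhere. For horizontal fields $Z,W$ we obtain
\begin{equation*}
|\langle [Z,W], K \rangle| = |\langle Z, \nabla_W K \rangle - \langle W, \nabla_Z K \rangle| \leq C |Z| |W| |K|.
\end{equation*}
Every vertical vector is the value of some $K_\xi$, so the vertical part of $[Z,W]$ has norm at most $C|Z||W|$. The second estimate follows from $d\theta_i(Z,W) = -\theta_i([Z,W])$. Only the bounds of Theorem \ref{T:CFG} have been used, and they do not depend on the parametrization of the torus.
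\end{proof}

\subsection{The Euler classes}
\label{Ss:euler}

The assumption on $\pi_2$ enters only through the following lemma, as in \cite{PT99}.

\begin{lemma}
\label{L:euler}
Assume that every $\pi_2(M_i)$ is finite. Then $H^1(Y;\R) = 0$. After passing to a subsequence and composing the actions with automorphisms of $T^k$, the bundles $F_i \to Y$ have the same Euler classes $e^1,\dots,e^k$, and these are linearly independent in $H^2(Y;\R)$.
\end{lemma}

\begin{proof}
Since $\pi_2(G) = 0$ and $\pi_1(G) = \Z/2$, the group $\pi_2(F_i)$ is finite and $\pi_1(F_i)$ has order at most $2$. The Hurewicz theorem on the universal cover, which is a finite cover, gives $H_2(F_i;\Q) = 0$. By the universal coefficient theorem $H^1(F_i;\Z) = 0$, and $H^2(F_i;\Z)$ has order at most $2$.

The Serre spectral sequence of the torus bundle yields the exact sequence
\begin{equation*}
0 \to H^1(Y;\Z) \to H^1(F_i;\Z) \to \Z^k \xrightarrow{\ \mathtt e_i \ } H^2(Y;\Z) \to H^2(F_i;\Z),
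\end{equation*}
where $\mathtt e_i$ maps the standard basis of $\Z^k = H^1(T^k;\Z)$ to the Euler classes. Hence $H^1(Y;\Z) = 0$, $\mathtt e_i$ is injective, and its range has index at most $2$. A finitely generated abelian group has finitely many such subgroups, so we can assume that the range does not depend on $i$. Two injective maps with the same range differ by an element of $GL_k(\Z)$, that is, by an automorphism of $T^k$. Finally, injectivity of $\mathtt e_i$ means that the Euler classes are independent over $\Z$, hence over $\R$.
\end{proof}

\subsection{Comparison with a fixed metric}
\label{Ss:fixed}

We can now prove the main result of this section. The passage to a connection with harmonic curvature in Step 1 is taken from \cite{CC00,Ja16}, and Step 2 is a version of the argument of \cite{PT99}.

\begin{proposition}
\label{P:domination}
Assume that every $\pi_2(M_i)$ is finite. After passing to a subsequence, there are a Riemannian manifold $(M,g_0)$ and diffeomorphisms $\Phi_i : M \to M_i$ such that
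\begin{equation}
\label{E:domination}
\Phi_i^* g_i \leq C g_0, \qquad \vol_{\Phi_i^* g_i} \simeq \Vol(M_i,g_i) \vol_{g_0}.
\end{equation}
\end{proposition}

\begin{proof}
We normalize the actions as in Lemma \ref{L:euler}, and define $Q_i,\theta_i,\Omega_i$ accordingly. The proof has three steps.

{\it Step 1: a common curvature form and an upper bound for $Q_i$.}
Let $\mathsf H$ and $\mathsf G$ be the harmonic projection and the Green operator of $(Y,h)$. For a closed $2$-form $\beta$ we have
\begin{equation}
\label{E:green}
\beta = \mathsf H \beta + d d^* \mathsf G \beta, \qquad \|\mathsf H \beta\|_\infty + \|d^* \mathsf G \beta\|_\infty \leq C \|\beta\|_\infty.
\end{equation}
Indeed $\mathsf H$ has finite rank, and $\mathsf G$ is bounded from $L^q$ to $W^{2,q} \subset C^1$ for $\dim Y < q < \infty$.

By Lemma \ref{L:euler} the form $\Omega = \mathsf H \Omega_i$ does not depend on $i$. Set $\alpha_i = d^* \mathsf G \Omega_i$. Applying \eqref{E:green} to the components of $\Omega_i$ in a $Q_i$-orthonormal basis, we get from Lemma \ref{L:connection}
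\begin{equation}
\label{E:Omega_alpha}
|\Omega|_{Q_i} + |\alpha_i|_{Q_i} \leq C.
\end{equation}
The form $\alpha_i$ is $G$-invariant, because $d^* \mathsf G$ commutes with isometries. Hence $\theta_i' = \theta_i - \pi_i^* \alpha_i$ is a $G$-invariant connection with curvature $\Omega$, and by \eqref{E:Omega_alpha} and Lemma \ref{L:connection}
\begin{equation}
\label{E:adapted}
\hat g_i \simeq \pi_i^* h + |\theta_i'|_{Q_i}^2.
\end{equation}

The components of $\Omega$ are linearly independent. Therefore its values $\Omega_y(Z,W)$, with $y \in Y$ and $Z,W$ unit vectors, span $\R^k$. Choose among these values a basis $\xi_1,\dots,\xi_k$. It does not depend on $i$, and $|\xi_l|_{Q_i} \leq C$ by \eqref{E:Omega_alpha}. Consequently
\begin{equation}
\label{E:Q_bound}
|\xi|_{Q_i} \leq C |\xi| \qquad \text{for all $\xi \in \R^k$},
\end{equation}
where $|\xi|$ is the Euclidean norm.

{\it Step 2: equivariant identification of the bundles.}
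The bundles have the same Euler classes, so there are isomorphisms of principal $T^k$-bundles $\Psi_i : F_1 \to F_i$ over the identity of $Y$. The connections $\Psi_i^* \theta_i'$ and $\theta_1'$ have the same curvature, so they differ by a closed $\R^k$-valued $1$-form on $Y$. This form is exact, since $H^1(Y;\R) = 0$. After a gauge transformation we can thus assume
\begin{equation*}
\Psi_i^* \theta_i' = \theta_1'.
\end{equation*}

For $\gamma \in G$, the map $\Psi_i^{-1} \gamma \Psi_i \gamma^{-1}$ is a gauge transformation of $F_1$ which preserves $\theta_1'$. Since $Y$ is connected, it is the action of a constant element $\chi(\gamma) \in T^k$, that is,
\begin{equation*}
\Psi_i^{-1} \gamma \Psi_i = \chi(\gamma) \gamma.
\end{equation*}
The two actions commute, so $\chi : G \to T^k$ is a homomorphism. It is trivial, because $SO(n)$ equals its commutator subgroup for $n \geq 3$. Hence $\Psi_i$ is $G$-equivariant, and it induces a diffeomorphism $\Phi_i$ from $M = M_1$ to $M_i$.

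{\it Step 3: passage to the quotient.}
Consider on $F_1$ the fixed $G$-invariant metric
\begin{equation*}
\hat g_0 = \pi_1^* h + |\theta_1'|^2,
\end{equation*}
and let $g_0$ be its quotient metric on $M$. Set $v_i = (\det Q_i)^{1/2}$. From \eqref{E:adapted}, \eqref{E:Q_bound} and Step 2,
\begin{equation}
\label{E:upstairs}
\Psi_i^* \hat g_i \leq C \hat g_0, \qquad \vol_{\Psi_i^* \hat g_i} \simeq v_i \vol_{\hat g_0}.
\end{equation}
The quotient norm of a vector is the least norm of its lifts. Hence the first estimate and Point (3) of Theorem \ref{T:CFG} give $\Phi_i^* g_i \leq C g_0$.

For a $G$-invariant metric on $F_1$, the push-forward to $M$ of the Riemannian measure is the measure of the quotient metric multiplied by the volume of the orbits. For both metrics in \eqref{E:upstairs} the orbits have volume $\simeq 1$. We deduce that
\begin{equation*}
\vol_{\Phi_i^* g_i} \simeq v_i \vol_{g_0}.
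\end{equation*}
Integrating over $M$ gives $v_i \simeq \Vol(M_i,g_i)$, and \eqref{E:domination} follows.
\end{proof}

\section{\texorpdfstring{The case of finite $\pi_1$ and $\pi_2$}{The case of finite homotopy groups}}
\label{S:finite}

We first consider simply connected manifolds.

\begin{proposition}
\label{P:simply}
There is $c = c(n,D) > 0$ such that $\lambda_p(M,g) \geq c \Vol(M,g)^2$ for all $p$ and all simply connected $(M,g) \in \mathcal M(n,D)$ with $\pi_2(M)$ finite.
\end{proposition}

\begin{proof}
Otherwise there are a degree $p$ and a sequence $(M_i,g_i)$ of such manifolds with
\begin{equation}
\label{E:contradiction}
\frac{\lambda_p(M_i,g_i)}{\Vol(M_i,g_i)^2} \to 0.
\end{equation}
The volumes are bounded by Bishop's inequality, so $\lambda_p(M_i,g_i) \to 0$. By \cite[Theorem 0.4]{CC90}, $\lambda_p$ is bounded away from $0$ on every subset of $\mathcal M(n,D)$ where the volume is bounded away from $0$. Hence $\Vol(M_i,g_i) \to 0$, and Proposition \ref{P:domination} applies. Along the subsequence obtained there, Lemma \ref{L:comparison} with $v = \Vol(M_i,g_i)$ gives
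\begin{equation*}
P_q(M_i,g_i) \leq \frac{C \, P_q(M,g_0)}{\Vol(M_i,g_i)} \qquad \text{for all $q$}.
\end{equation*}
By \eqref{E:lambda_P} this contradicts \eqref{E:contradiction}.
\end{proof}

To pass to finite fundamental groups we use the diameter ratio theorem of Kapovitch and Wilking \cite[Theorem 8]{KW11}. It states that if a closed $n$-manifold has $\mathrm{Ric} \geq -(n-1)$, diameter at most $D$ and finite fundamental group, then its universal cover has diameter at most $\tilde D = \tilde D(n,D)$.

\begin{proof}[Proof of Theorem \ref{T:positive}]
The universal cover $(\tilde M,\tilde g)$ belongs to $\mathcal M(n,\tilde D)$, and $\pi_2(\tilde M) = \pi_2(M)$ is finite. An eigenform on $M$ lifts to an eigenform on $\tilde M$ with the same eigenvalue. Proposition \ref{P:simply} then gives
\begin{equation*}
\lambda_p(M,g) \geq \lambda_p(\tilde M,\tilde g) \geq c(n,\tilde D) \Vol(\tilde M,\tilde g)^2 = c(n,\tilde D) \, |\pi_1(M)|^2 \Vol(M,g)^2. \qedhere
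\end{equation*}
\end{proof}

\end{document}
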